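\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[An Explicit Limit-Periodic Potential With Lipschitz IDS]{An Explicit Limit-Periodic Potential With Lipschitz Continuous IDS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Damanik and Fillman that a limit-periodic Schr\"odinger operator can have a Lipschitz continuous integrated density of states. The potential is given by a closed formula and works at every positive coupling. The proof is a short induction based on Cauchy interlacing.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the following result.

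\begin{theorem}\label{t.main}
There is a limit-periodic potential $V : \Z \to [0,1]$ such that, for every $\lambda > 0$, the integrated density of states of $\Delta + \lambda V$ is Lipschitz continuous on $\R$, with Lipschitz constant at most $3/\lambda$.
\end{theorem}

Limit-periodic operators with a Lipschitz continuous integrated density of states (IDS) were first found by Damanik and Fillman \cite[Theorem~1.1]{DF19}. Their argument rests on P\"oschel's KAM theorem \cite{P83}, which produces, at large coupling, operators with prescribed eigenvalues and uniformly localized eigenfunctions. A second route is provided by Avila and Damanik \cite{AD25}, who obtain a $C^\infty$ IDS for a dense set of continuous sampling functions over any homeomorphism of a compact metric space with a non-atomic ergodic measure. Over an odometer, their potentials are limit-periodic. They arise from an infinite sequence of perturbations. At each step, one mollifies the density of states measure, approximately realizes the result on a Kakutani--Rokhlin tower, and chooses the tower and the next mollifier so as to retain control in $C^\infty$.

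Our contribution is the simplicity of the proof. We write $V$ down in \eqref{e.potential}, and no parameters remain to be chosen. The only estimate is a recursion of the form $M_{m+1} \le 2M_m + 3$ for eigenvalue counts of finite matrices, which we obtain by deleting three rows and columns.

\medskip

We now fix the terminology. A bounded sequence $V : \Z \to \R$ is \emph{limit-periodic} if it is a uniform limit of periodic sequences. Given such a $V$ and $\lambda > 0$, the \emph{Schr\"odinger operator} $H = \Delta + \lambda V$ is defined on $\ell^2(\Z)$ by
\[
[H\psi](n) = \psi(n+1) + \psi(n-1) + \lambda V(n) \psi(n).
\]
Its \emph{density of states measure} is the probability measure $dk$ determined by
\begin{equation}\label{e.dos}
\int g \, dk = \lim_{L \to \infty} \frac1L \sum_{n=0}^{L-1} \langle \delta_n, g(H) \delta_n \rangle, \qquad g \in C(\R).
\end{equation}
The limit exists because the summand is itself a limit-periodic function of $n$. The \emph{IDS} is the function $k(E) = \int \chi_{(-\infty,E]} \, dk$. Thus, our task is to show that
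\begin{equation}\label{e.goal}
\int \chi_I \, dk \le \frac{3}{\lambda} |I|
\end{equation}
for every bounded interval $I$, of length $|I|$.

We define the potential in Section~\ref{s.2}, count eigenvalues in Section~\ref{s.3}, and deduce \eqref{e.goal} in Section~\ref{s.4}.

\medskip

Before turning to the details, we make some remarks.

(1) The underlying mechanism is that adding different constants to a potential on long stretches averages translates of its density of states. This is also the mechanism of \cite{AD25}. Interlacing was used by Jitomirskaya and Kachkovskiy \cite{JK19} to obtain a Lipschitz bound of order $1/\lambda$, at all couplings, for quasi-periodic operators with Lipschitz monotone sampling functions. Those sampling functions are discontinuous, and the resulting potentials are not uniformly almost periodic.

(2) Our potential is a variant of the van der Corput sequence \cite{C35}, as is the sequence of eigenvalues prescribed in \cite{DF19, P83}. Those sequences use all binary digits of $n$, while ours uses every other digit. This is what makes the counting work. For the van der Corput potential itself, the argument of Section~\ref{s.3} gives $M_{m+1} \le M_m + 1$ where one needs $M_m$ to stay bounded, and a logarithm is lost. For our potential, $M_m$ is allowed to double at each step, which absorbs the additive error.

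(3) Theorem~\ref{t.main} contains \cite[Theorem~1.1]{DF19}, and it adds that a single potential serves for all $\lambda > 0$. The order $1/\lambda$ is optimal as $\lambda \to \infty$, since $dk$ is a probability measure supported in $[-2,2+\lambda]$. The earlier constructions have further features that we do not claim for our example, notably uniform localization in \cite{DF19} and smoothness of the IDS in \cite{AD25}.

\section{A Thinned-Out van der Corput Sequence}\label{s.2}

In this section we define the potential and record its self-similarity. For $j \ge 0$ and $n \in \Z$, let $b_j(n) \in \{0,1\}$ be the residue of $\lfloor n/4^j \rfloor$ modulo $2$, and put
\begin{equation}\label{e.potential}
V(n) = \sum_{j=0}^\infty 2^{-j-1} b_j(n).
\end{equation}
Each $b_j$ has period $2 \cdot 4^j$ and the series converges uniformly. Hence $V$ is limit-periodic, and $0 \le V \le 1$. It is not periodic, since it takes the infinitely many values $V(4^j) = 2^{-j-1}$.

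\begin{lemma}\label{l.blocks}
If $m \ge 0$, $0 \le n < 4^m$, and $r \in \{0,1,2,3\}$, then
\[
V(r 4^m + n) =
\begin{cases}
V(n), & r = 0,2, \\
V(n) + 2^{-m-1}, & r = 1,3.
\end{cases}
\]
\end{lemma}

\begin{proof}
Compare $b_j(r4^m + n)$ with $b_j(n)$. For $j < m$ they agree, because $2 \cdot 4^j$ divides $4^m$. For $j > m$ both vanish. For $j = m$, the former is the residue of $r$ modulo $2$ and the latter is $0$.
\end{proof}

\section{Cutting and Counting}\label{s.3}

In this section we bound the number of eigenvalues that a finite piece of $H$ can have in a short interval. For a Hermitian matrix $A$ and an interval $I$, let $N(A,I)$ be the number of eigenvalues of $A$ in $I$, counted with multiplicity.

Suppose $B$ is obtained from $A$ by deleting one row and the corresponding column. Cauchy's interlacing theorem \cite[Theorem~4.3.17]{HJ13} states that the eigenvalues $\alpha_i$ of $A$ and $\beta_i$ of $B$, listed in nondecreasing order, obey $\alpha_i \le \beta_i \le \alpha_{i+1}$. If $I$ contains $\alpha_p, \ldots, \alpha_q$, it therefore contains $\beta_p, \ldots, \beta_{q-1}$, and so
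\begin{equation}\label{e.interlace}
N(A,I) \le N(B,I) + 1.
\end{equation}

From now on, fix $\lambda > 0$ and let $H = \Delta + \lambda V$ with $V$ as in \eqref{e.potential}. For $m \ge 1$, consider the tridiagonal matrix
\[
H_m = \big( \langle \delta_n, H \delta_{n'} \rangle \big)_{0 < n, n' < 4^m}.
\]

\begin{lemma}\label{l.count}
For every $m \ge 1$ and every interval $I = [E, E + \lambda 2^{-m})$ with $E \in \R$, we have
\[
N(H_m, I) \le 3(2^m - 1).
\]
\end{lemma}

\begin{proof}
The claim holds for $m = 1$, since $H_1$ is a $3 \times 3$ matrix. Assume that it holds for $m$, and put $t = \lambda 2^{-m-1}$. Delete from $H_{m+1}$ the rows and columns with indices $4^m$, $2 \cdot 4^m$, and $3 \cdot 4^m$. By Lemma~\ref{l.blocks}, what remains is
\[
H_m \oplus (H_m + t) \oplus H_m \oplus (H_m + t).
\]
The eigenvalues of $H_m + t$ in $[E,E+t)$ correspond to those of $H_m$ in the adjacent interval $[E-t,E)$. Thus, three applications of \eqref{e.interlace} give
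\begin{align*}
N\big(H_{m+1}, [E,E+t)\big)
& \le 2 N\big(H_m, [E,E+t)\big) + 2 N\big(H_m, [E-t,E)\big) + 3 \\
& = 2 N\big(H_m, [E-t,E+t)\big) + 3 \\
& \le 6(2^m - 1) + 3 \\
& = 3(2^{m+1} - 1).
\end{align*}
The third step is the induction hypothesis, which applies as $2t = \lambda 2^{-m}$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.4}

It remains to let $m \to \infty$. We use the standard fact that $dk$ is the limiting distribution of the eigenvalues of finite pieces of $H$:
\begin{equation}\label{e.trace}
\int g \, dk = \lim_{m \to \infty} 4^{-m} \tr g(H_m), \qquad g \in C(\R).
\end{equation}
For completeness, here is the reason. If $g$ is a polynomial of degree $d$, then the $n$th diagonal entries of $g(H)$ and $g(H_m)$ coincide for $d < n < 4^m - d$, and all entries are bounded uniformly in $m$. In this case, \eqref{e.trace} follows from \eqref{e.dos}. The general case follows by uniform polynomial approximation on $[-2,2+\lambda]$, which contains the spectra of $H$ and of every $H_m$.

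\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $I$ be a bounded open interval. It can be covered by at most $2^m |I|/\lambda + 1$ intervals of the form $[E, E + \lambda 2^{-m})$. For continuous $g$ with $0 \le g \le \chi_I$, Lemma~\ref{l.count} therefore yields
\[
4^{-m} \tr g(H_m)
\le 4^{-m} N(H_m,I)
\le \frac{3}{\lambda} |I| + 3 \cdot 2^{-m}.
\]
By \eqref{e.trace}, we get $\int g \, dk \le 3|I|/\lambda$. Letting $g$ increase to $\chi_I$ proves \eqref{e.goal} for open $I$. Any other bounded interval lies in open intervals of arbitrarily close length, so \eqref{e.goal} holds for it as well. In particular,
\[
0 \le k(E') - k(E) \le \frac{3}{\lambda} (E' - E)
\]
whenever $E < E'$, as claimed.
\end{proof}

\end{document}
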